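\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}

\title{Embedding powers of Hamilton cycles into oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $k\ge 2$ and all large $n,$ minimum semidegree $\left(\frac12-4^{-k}(100k)^{-26}\right)n$ forces the $k$th power of a Hamilton cycle in an oriented graph of order $n.$ We also construct oriented graphs of minimum semidegree $\left(\frac12-2^{-k+o(k)}\right)n$ that contain no $k$th power of a long path.
\end{abstract}

\maketitle

\section{Notations}

Digraphs have no loops and no parallel edges, and $xy$ denotes the edge directed from $x$ to $y.$ An {\it oriented graph} is a digraph that never contains both $xy$ and $yx.$ The out- and in-neighborhood of $x$ are $N^+(x)$ and $N^-(x).$ The {\it minimum semidegree} $\delta^0(G)$ is the smallest number that occurs as an out-degree or an in-degree in $G.$

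For vertex sets $A$ and $B,$ which may intersect, we put
$$\deg^{\pm}(x,B)=|N^{\pm}(x)\cap B|,\qquad d(x,B)=\frac{\deg^+(x,B)}{|B|},\qquad e(A,B)=\sum_{x\in A}\deg^+(x,B).$$
The {\it common} out- and in-neighborhood of a set $X$ are denoted by $\Gamma^+(X)$ and $\Gamma^-(X).$

A sequence $x_1,\ldots,x_t$ of vertices is a {\it $k$-walk} if $x_ix_j$ is an edge whenever $0<j-i\le k.$ It is a {\it $k$-path} if its terms are distinct. A {\it $k$-cycle} is a cyclic sequence of distinct vertices in which every vertex sends an edge to each of the next $k$ vertices. Thus the $k$th power of a Hamilton cycle is a spanning $k$-cycle. The symbol $\log$ stands for the logarithm to base 2.

\section{Introduction}

A basic problem of extremal graph theory is to find the degree conditions that force a given spanning subgraph. For Hamilton cycles in graphs the answer is Dirac's theorem~\cite{D}. P\'osa and Seymour conjectured that minimum degree $kn/(k+1)$ forces the $k$th power of a Hamilton cycle, and this was proved for large $n$ by Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSSz}.

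Much less is known for oriented graphs, see the survey~\cite{KO} by K\"uhn and Osthus. Keevash, K\"uhn and Osthus~\cite{KKO} proved that a large oriented graph $G$ is Hamiltonian if $\delta^0(G)\ge (3n-4)/8,$ and this bound is sharp. Higher powers are well understood in tournaments. By a theorem of Bollob\'as and H\"aggkvist~\cite{BH}, minimum semidegree $(1/4+o(1))n$ suffices there for every fixed $k,$ and the error term was studied by Dragani\'c, Munh\'a Correia and Sudakov~\cite{DMS}. Once a vertex may have linearly many non-neighbors, the answer depends on $k.$ The problem below was raised for $k=2$ by Treglown~\cite{T}, and was studied for all $k$ by DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT}.

\begin{problem}\label{problem}
Let $\gamma_k$ be the supremum of those $\gamma$ for which every sufficiently large oriented graph $G$ of order $n$ with $\delta^0(G)\ge (1/2-\gamma)n$ contains the $k$th power of a Hamilton cycle. How large is $\gamma_k$?
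\end{problem}

We have $\gamma_1=1/8,$ and no other value is known. To our knowledge the best general estimates are those of~\cite{DHLMPT}, where it is shown that $\gamma_k$ decreases exponentially: $\gamma_k\ge 10^{-6000k}$ for every $k\ge 2,$ and $\gamma_k\le 4\cdot 2^{-k/5}$ for large $k.$ In this paper we improve both bounds. Our main result replaces the base $10^{6000}$ by 4.

\begin{theorem}\label{main}
For every $k\ge 2$ there is an $n_0$ with the following property. If $G$ is an oriented graph of order $n\ge n_0$ and
$$\delta^0(G)\ge \left(\frac12-\frac{1}{4^{k}(100k)^{26}}\right)n,$$
then $G$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

In the other direction we replace the base $2^{1/5}$ by 2.

\begin{theorem}\label{example}
If $k$ is sufficiently large and $n$ is sufficiently large in terms of $k,$ then there is an oriented graph $G$ of order $n$ with
$$\delta^0(G)\ge \left(\frac12-2^{-k+2\sqrt{k}\log k}\right)n$$
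that contains no $k$-path on $(\lceil\sqrt k\,\rceil+1)k$ vertices.
\end{theorem}

Together the two theorems give
$$(1-o(1))k\le \log \frac{1}{\gamma_k}\le (2+o(1))k,$$
while the earlier estimates had the constants $1/5$ and about $19932$ in place of 1 and 2. This falls short of a full solution of Problem~\ref{problem}: we determine $\log(1/\gamma_k)$ up to a factor of $2+o(1),$ but we do not find its asymptotic value.

The proof of Theorem~\ref{main} has two main ingredients. The first is a lemma that finds a transitive $k$-set with a large common out-neighborhood, losing only a factor of about 2 per vertex in each of the two sets involved. It adapts to tournaments the induction on excess edges used by Gupta, Ndiaye, Norin and Wei~\cite{GNNW} in their treatment of the book method of Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}. The second is that we build the whole $k$-path in one direction and never have to join two arbitrary ends. We start it in a part of the reduced digraph that it cannot leave, and this allows us to close it at the end. We also use median orders as in~\cite{DDF}, and the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz}, in the form where each vertex of a reservoir has its own absorber (see~\cite{ABKP}).

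We begin with the shorter proof, that of Theorem~\ref{example}. Section~\ref{tools} collects the regularity tools. In Section~\ref{chains} we describe three ways of extending a $k$-path, and in Section~\ref{proof} we combine them to prove Theorem~\ref{main}.

\section{Oriented graphs having no long $k$-paths}

Random tournaments were used in~\cite{DDF} to exclude long $k$-paths. Since we are going to blow up the tournament, we need two further properties: it must be exactly regular, and it must not contain long $k$-walks either.

In this section $k$ is sufficiently large. Let $m$ be the largest odd integer not exceeding $2^{k-2\sqrt k\log k},$ and set
$$N=\lceil \sqrt k\,\rceil,\qquad L=(N+1)k,\qquad \tau=(N+1)^{1/N}.$$

\begin{claim}\label{subwalk}
Every $k$-walk with $L$ terms has a final segment that, for some $v\ge k,$ has exactly $v$ distinct vertices and uses at least $kv/\tau$ distinct edges.
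\end{claim}

\begin{proof}
Let $u_i$ be the number of distinct vertices among the last $ik$ terms. Any $k$ consecutive terms are distinct, so $u_1=k,$ while $u_{N+1}\le (N+1)k.$ Hence $u_{i+1}\le \tau u_i$ for some $1\le i\le N.$ Take the last $(i+1)k$ terms, so that $v=u_{i+1}.$ Every vertex that occurs among the last $ik$ terms receives edges from $k$ distinct predecessors in this segment. This gives at least $ku_i\ge kv/\tau$ edges.
\end{proof}

\begin{lemma}\label{tournament}
There is a tournament on $m$ vertices in which every out-degree is $(m-1)/2$ and which has no $k$-walk with $L$ terms.
\end{lemma}

\begin{proof}
Independently for every pair of vertices, leave the pair {\it undecided} with probability $1/k,$ and otherwise orient it by a fair coin. Call an edge $xy$ {\it possible} if its pair is undecided or is oriented from $x$ to $y.$ This has probability $q=(1+1/k)/2.$

Since $1/\tau\ge 1-\ln(N+1)/N,$ we have
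$$\log \left(mq^{k/\tau}\right)\le -2\sqrt k\log k+\sqrt k\ln(N+1)+2\le -(N+2)\log L.$$
For the last inequality note that $\sqrt k\ln (N+1)=(\frac{\ln 2}{2}+o(1))\sqrt k\log k$ and $(N+2)\log L=(\frac32+o(1))\sqrt k\log k.$

Call a sequence of at most $L$ terms with $v\ge k$ distinct vertices {\it dangerous} if the edges needed to make it a $k$-walk lie on distinct pairs, their number is at least $kv/\tau,$ and all of them are possible. For a given length and a given $v$ there are at most $m^vL^L$ sequences. Therefore the expected number of dangerous sequences is at most
$$L\sum_{v=k}^{L}L^L\left(mq^{k/\tau}\right)^v\le L^{L+2}L^{-(N+2)k}=L^{2-k}<\frac12.$$

Next let $S$ be a set of $s$ vertices, $0<s<m.$ The number of decided edges leaving $S$ is binomial with parameters $s(m-s)$ and $(1-1/k)/2.$ By Hoeffding's inequality~\cite{Ho} it exceeds $s(m-s)/2$ with probability at most $\exp(-s(m-s)/(2k^2)).$ The sum of these probabilities over all $S$ is at most $2\sum_{s\ge 1}(me^{-m/(4k^2)})^s<1/2.$

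Fix an outcome in which no sequence is dangerous and every set $S$ is left by at most $|S|(m-|S|)/2$ decided edges. As in Hakimi's orientation theorem~\cite{Ha}, we finish with a many-to-one matching. We wish to assign every pair to one of its two vertices, its tail, so that every vertex receives $(m-1)/2$ pairs and the decided pairs keep their tails. If $|S|=s,$ then the number of pairs all of whose permitted tails lie in $S$ is at most
$$\binom s2+\frac{s(m-s)}{2}=s\cdot\frac{m-1}{2}.$$
Hence Hall's theorem, applied with $(m-1)/2$ copies of every vertex, gives the assignment. The resulting tournament is regular and all its edges are possible. By Claim~\ref{subwalk} a $k$-walk with $L$ terms in it would contain a dangerous sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Replace the vertices of this tournament by independent sets of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil,$ and its edges by complete bipartite graphs directed the same way. We obtain an oriented graph $G$ of order $n$ with $\delta^0(G)\ge (\frac12-\frac1{2m})n-m,$ which is at least the stated bound for large $n.$ A $k$-path on $L$ vertices in $G$ would project to a $k$-walk with $L$ terms in the tournament.
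\end{proof}

\section{Tools for the proof of the main result}\label{tools}

Let $A$ and $B$ be disjoint vertex sets in a digraph. The {\it density} of the ordered pair $(A,B)$ is $e(A,B)/(|A||B|).$ The pair is {\it $\varepsilon$-regular} if its density differs by less than $\varepsilon$ from that of $(X,Y)$ whenever $X\subseteq A,$ $Y\subseteq B,$ $|X|>\varepsilon|A|$ and $|Y|>\varepsilon|B|.$ We need the directed Regularity Lemma of Alon and Shapira~\cite{AS}, in the form given in~\cite{KeKO}.

\begin{lemma}[Degree form]\label{reglemma}
For every $0<\varepsilon<1$ there is an $M$ such that the following holds for every $d\in[0,1]$ and every digraph $G$ of sufficiently large order $n.$ There are a partition $V(G)=V_0\cup V_1\cup\ldots\cup V_\ell$ with $\ell\le M$ and a spanning subdigraph $F$ of $G$ such that
\begin{itemize}
\item $|V_0|\le\varepsilon n,$ and $V_1,\ldots,V_\ell$ have a common size $m$;
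\item every vertex loses at most $(d+\varepsilon)n$ out-neighbors and at most $(d+\varepsilon)n$ in-neighbors when we pass from $G$ to $F$;
\item none of $V_1,\ldots,V_\ell$ spans an edge of $F$;
\item for distinct $i,j\ge 1$ the pair $(V_i,V_j)$ is $\varepsilon$-regular in $F,$ and its density is 0 or at least $d.$
\end{itemize}
\end{lemma}

The sets $V_1,\ldots,V_\ell$ are the {\it clusters}. They are the vertices of the {\it reduced digraph} $D,$ in which $V_iV_j$ is an edge if $F$ has an edge from $V_i$ to $V_j.$ We allow $D$ to contain both $V_iV_j$ and $V_jV_i.$ Every $k$-path of $F$ that avoids $V_0$ projects to a $k$-walk of $D.$ The following converse is the usual greedy embedding, and we include its proof.

\begin{lemma}\label{lift}
Let $0<d,\nu<1$ and $\varepsilon=\nu(d/2)^k/(2k).$ Let $W_1,\ldots,W_t$ be a $k$-walk in $D$ with $t\le k\varepsilon m,$ and let $A_i\subseteq W_i$ satisfy $|A_i|\ge\nu m$ for every $i.$ Then $F$ has a $k$-path $y_1,\ldots,y_t$ with $y_i\in A_i$ for every $i.$
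\end{lemma}

\begin{proof}
We choose $y_1,y_2,\ldots$ in this order. Just before choosing $y_i,$ for $j\ge i$ let $C_j$ be the set of those vertices of $A_j$ that are out-neighbors of all $y_h$ with $j-k\le h<i.$ We maintain that $|C_j|\ge (d/2)^r\nu m,$ where $r\le k$ is the number of these $y_h.$ In particular $|C_j|\ge 2k\varepsilon m.$ By regularity, for every $j$ with $i<j\le i+k$ at most $\varepsilon m$ vertices of $W_i$ have fewer than $d|C_j|/2$ out-neighbors in $C_j.$ Fewer than $t$ vertices have been used. Hence $C_i$ contains a suitable $y_i.$
\end{proof}

\section{Extending a $k$-path}\label{chains}

For the rest of the paper $k\ge 2$ is fixed, $n$ is sufficiently large in terms of $k,$ and
$$\eta=\frac1{100k},\qquad \gamma=4^{-k}\eta^{26},\qquad \beta=4\gamma,\qquad \lambda=\eta^{22},\qquad \sigma=2^{-k-2}\lambda,\qquad c=\frac{\beta^k}{k!}.$$
Since $\eta\le 1/200,$ we have
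\begin{equation}\label{constants}
\eta^3\sigma\ge 2^{k+1}\beta.
\end{equation}
Throughout this section $F$ is an oriented graph of order $n$ with $\delta^0(F)\ge(1/2-2\gamma)n.$ Thus for every vertex $x$ at most $\beta n$ vertices, $x$ included, lie outside $N^+(x)\cup N^-(x).$

In Subsection~\ref{blocks} we show how to add $k$ vertices to a $k$-path. Repeating this step, we can lead the path into any large set (Subsection~\ref{steering}), prepare a place for any given vertex (Subsection~\ref{gates}), and cover many vertices of any large set (Subsection~\ref{runs}).

\subsection{Blocks with many common out-neighbors}\label{blocks}

A {\it block} is a $k$-path on $k$ vertices, that is, a transitive tournament listed in its natural order. We say that a vertex $x$ is {\it dense to} a non-empty set $B$ if $d(x,B)\ge 1/2-3\eta.$ Both parts of the following observation follow by averaging.

\begin{observation}\label{average}
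$(i)$ If $e(A,B)\ge(1/2-\eta)|A||B|,$ then at least $2\eta|A|$ vertices of $A$ are dense to $B.$

$(ii)$ A vertex that is dense to a union of disjoint non-empty sets is dense to one of them.
\end{observation}

\begin{lemma}\label{book}
Assume that $|A|\ge\eta^2\sigma n$ and every vertex of $A$ is dense to $B.$ Then $A$ contains at least $cn^k$ blocks $X$ with $|\Gamma^+(X)\cap B|\ge 2^{-k-1}|B|.$
\end{lemma}

\begin{proof}
Let $p=1/2-4\eta.$ For vertex sets $U$ and $W\ne\emptyset$ define the {\it excess}
$$f(U,W)=\sum_{u\in U}\max\{d(u,W)-p,\,0\}.$$
It is additive in $U,$ and each term lies between 0 and 1. We write $W_x=W\cap N^+(x).$

\begin{claim}\label{pivot}
If $f(U,W)>\beta n,$ then at least $\beta n$ vertices $x\in U$ satisfy $|W_x|\ge p|W|$ and $f(U,W_x)\ge f(U,W)-\beta n.$
\end{claim}

\begin{proof}[Proof of the Claim]
Let $U_0$ be the set of these vertices, and suppose that $|U_0|<\beta n.$ Let $U'$ consist of those $u\in U-U_0$ for which $d(u,W)\ge p.$ Then
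$$\frac{e(U',W)}{|W|}-p|U'|=f(U-U_0,W)\ge f(U,W)-\beta n>0,$$
so $U'$ is not empty. By the Cauchy--Schwarz inequality
$$\sum_{x\in U'}e(U',W_x)=\sum_{w\in W}\deg^-(w,U')^2\ge\frac{e(U',W)^2}{|W|}=\frac{e(U',W)}{|W|}\sum_{x\in U'}|W_x|.$$
Hence some $x\in U'$ has $e(U',W_x)/|W_x|\ge e(U',W)/|W|.$ For this vertex
$$f(U,W_x)\ge \frac{e(U',W_x)}{|W_x|}-p|U'|\ge f(U,W)-\beta n.$$
So $x\in U_0,$ a contradiction.
\end{proof}

Starting from $A_0=A$ and $B_0=B,$ we choose vertices $x_1,\ldots,x_k$ and sets $A_j,B_j$ such that
\begin{equation}\label{invariant}
f(A_j,B_j)\ge (2^{k+1-j}-2)\beta n\qquad\hbox{and}\qquad |B_j|\ge p^j|B|.
\end{equation}
For $j=0$ this follows from $f(A,B)\ge\eta|A|$ and (\ref{constants}).

Assume that (\ref{invariant}) holds for some $j<k.$ Then $f(A_j,B_j)\ge 2\beta n,$ and Claim~\ref{pivot} offers at least $\beta n$ choices for $x_{j+1}\in A_j.$ Let $B_{j+1}=B_j\cap N^+(x_{j+1}).$ The sets $A_j\cap N^+(x_{j+1})$ and $A_j\cap N^-(x_{j+1})$ cover all but at most $\beta n$ vertices of $A_j.$ Hence one of them, which we take as $A_{j+1},$ satisfies
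$$f(A_{j+1},B_{j+1})\ge\frac{f(A_j,B_j)-2\beta n}{2}.$$
This gives (\ref{invariant}) for $j+1.$

Each $x_j$ either sends an edge to all the later vertices or receives an edge from all of them. Therefore $x_1,\ldots,x_k$ are the vertices of a block $X.$ We have $B_k\subseteq\Gamma^+(X)$ and $p^k\ge 2^{-k}(1-8k\eta)\ge 2^{-k-1}.$ There are at least $(\beta n)^k$ sequences of choices, and every block arises from at most $k!$ of them.
\end{proof}

\begin{definition}[Chain and front]
A {\em chain} is a sequence $X_1,\ldots,X_r$ of disjoint blocks with $X_{i+1}\subseteq\Gamma^+(X_i)$ for every $i<r.$ The vertices outside the chain are {\em vacant}. A {\em front} of the chain is a set of at least $\sigma n$ vacant vertices of $\Gamma^+(X_r).$
\end{definition}

The vertices of a chain, listed block by block, form a $k$-path.

\begin{lemma}\label{step}
Let $\mathcal C$ be a chain with front $S.$ Suppose that we are given at most $\eta^{-2}$ sets, each of size at least $\lambda n$ and each having at most $\sigma n$ vertices on $\mathcal C,$ and that every vertex of $S$ is dense to one of them. Then we can append a block $X\subseteq S$ to $\mathcal C$ so that the new chain has a front inside one of the given sets.
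\end{lemma}

\begin{proof}
At least $\eta^2\sigma n$ vertices of $S$ are dense to the same given set $B.$ By Lemma~\ref{book} they contain a block $X$ with $|\Gamma^+(X)\cap B|\ge 2^{-k-1}\lambda n=2\sigma n.$ At least $\sigma n$ of these common out-neighbors are vacant.
\end{proof}

In each of the next three lemmas we apply Lemma~\ref{step} to sets that are vacant when the extension begins, and the number of added vertices is bounded in terms of $k.$ Hence these sets never have more than $\sigma n$ vertices on the chain.

\subsection{Reaching a prescribed set}\label{steering}

A set $P$ is a {\it pool} if $|P|\ge\eta^6n,$ and
$$\deg^+(v,P),\ \deg^-(v,P)\ge(1/2-\eta^2)|P|\qquad\hbox{for every } v\in V(F).$$

\begin{lemma}\label{route}
Let $\mathcal C$ be a chain with front $S,$ let $P$ be a vacant pool, and let $Z$ be a vacant set with $|Z|\ge\lambda n.$ Then $\mathcal C$ can be extended by at most $\eta^{-2}/2+1$ blocks inside $S\cup P$ to a chain that has a front in $Z.$
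\end{lemma}

\begin{proof}
We construct layers backwards from $B_0=Z.$ Let $B_1$ be the set of those vertices of $P$ that are dense to $Z.$ Counting the edges that enter $Z$ we get $e(P,Z)\ge(1/2-\eta^2)|P||Z|.$ So $|B_1|\ge 2\eta|P|$ by Observation~\ref{average}.

Assume that disjoint sets $B_1,\ldots,B_i\subseteq P$ have been defined, and let $W$ be their union. If $|P-W|<\eta|P|,$ we stop. Otherwise, as $W$ spans at most $|W|^2/2$ edges,
\begin{align*}
e(P-W,W)&\ge |W|\left(\frac12-\eta^2\right)|P|-\frac{|W|^2}{2}\\
&=|W|\left(\frac{|P-W|}{2}-\eta^2|P|\right)\ge\left(\frac12-\eta\right)|W||P-W|.
\end{align*}
Let $B_{i+1}$ be the set of those vertices of $P-W$ that are dense to $W.$ By Observation~\ref{average} we have $|B_{i+1}|\ge 2\eta^2|P|,$ and every vertex of $B_{i+1}$ is dense to one of $B_1,\ldots,B_i.$

The procedure stops with layers $B_1,\ldots,B_t,$ where $t\le\eta^{-2}/2,$ and each layer has at least $2\eta^8n\ge\lambda n$ vertices. Their union $W$ misses fewer than $\eta|P|$ vertices of $P,$ so every vertex of $F$ has at least $(1/2-\eta^2-\eta)|P|$ out-neighbors in $W.$ Hence every vertex of $F$ is dense to one of $B_1,\ldots,B_t.$

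One application of Lemma~\ref{step} now moves the front into some $B_j$ with $j\ge1.$ Whenever the front lies in $B_j$ with $j\ge 1,$ another application, with the sets $B_0,\ldots,B_{j-1},$ moves it into a layer of smaller index. After at most $t+1$ applications in total the front lies in $Z.$
\end{proof}

\subsection{Preparing a place for a vertex}\label{gates}

A {\it gate} for a vertex $v$ is a pair $X,X'$ of consecutive blocks of a chain with $X\subseteq N^-(v)$ and $X'\subseteq N^+(v).$

\begin{lemma}\label{gate}
Let $\mathcal C$ be a chain with front $S,$ let $P$ be a vacant pool, and let $v\in V(F).$ Then $\mathcal C$ can be extended by at most $\eta^{-2}$ blocks inside $S\cup P$ so that two of the new blocks form a gate for $v,$ and the new chain has a front in $P.$
\end{lemma}

\begin{proof}
The sets $A=N^-(v)\cap P$ and $B=N^+(v)\cap P$ are disjoint, and both have at least $(1/2-\eta^2)|P|$ vertices. From the edges going from $A$ to $P$ we subtract those that end in $A$ or in $P-A-B,$ and obtain
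\begin{align*}
\frac{e(A,B)}{|A|}&\ge\left(\frac12-\eta^2\right)|P|-\frac{|A|}{2}-(|P|-|A|-|B|)\\
&=\frac{|B|}{2}-\eta^2|P|-\frac{|P|-|A|-|B|}{2}\ge\frac{|B|}{2}-2\eta^2|P|\ge\left(\frac12-\eta\right)|B|.
\end{align*}
So the set $Z$ of those vertices of $A$ that are dense to $B$ has size at least $2\eta|A|\ge\lambda n.$

Move the front into $Z$ by Lemma~\ref{route}. Then apply Lemma~\ref{step} with the single set $B.$ This appends a block $X\subseteq A$ and moves the front into $B.$ Apply it once more with the single set $P,$ to which every vertex is dense. This appends a block $X'\subseteq B$ and leaves a front in $P.$ We have added at most $\eta^{-2}/2+3\le\eta^{-2}$ blocks.
\end{proof}

\subsection{Covering many vertices of a set}\label{runs}

\begin{lemma}\label{run}
Let $\mathcal C$ be a chain with front $S,$ let $P$ be a vacant pool, and let $Z$ be a vacant set with $|Z|\ge\eta^{10}n.$ Then $\mathcal C$ can be extended by at most $\eta^{-2}$ blocks inside $S\cup P,$ followed by $\eta^{-10}$ blocks inside $Z,$ to a chain that has a front in $Z.$
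\end{lemma}

\begin{proof}
Take a median order of $Z,$ that is, a linear order with the largest possible number of forward edges. If $J$ is an interval that begins immediately after $x,$ then $\deg^+(x,J)\ge\deg^-(x,J),$ since otherwise moving $x$ behind $J$ would improve the order. Therefore $\deg^+(x,J)\ge(|J|-\beta n)/2.$

Set $h=\eta^{-1},$ $r=\eta^{-10}$ and $w=\lceil\lambda n\rceil.$ These are integers with $(hr+1)w\le|Z|$ and $\beta n\le w.$ Let $I_0,I_1,\ldots,I_{hr}$ be consecutive intervals of $w$ vertices each. If $x\in I_i$ and $i\le h(r-1),$ then the above inequality, applied to the interval that begins after $x$ and ends with $I_{i+h},$ gives
$$\deg^+(x,I_{i+1}\cup\ldots\cup I_{i+h})\ge\frac{hw-\beta n}{2}-w\ge\left(\frac12-2\eta\right)hw.$$
Hence $x$ is dense to one of $I_{i+1},\ldots,I_{i+h}.$

Move the front into $I_0$ by Lemma~\ref{route}. Each further application of Lemma~\ref{step} appends a block of $Z$ and advances the front by at most $h$ intervals, so $r$ applications are possible.
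\end{proof}

\section{Proof of the main result}\label{proof}

Let $G$ be an oriented graph of order $n$ with $\delta^0(G)\ge(1/2-\gamma)n,$ and write $V=V(G).$ We first choose a block to which we will be able to return. Starting from it we build a chain that has a gate for every vacant vertex. Finally we close the chain to a $k$-cycle and insert the remaining vertices.

\subsection{Choosing the first block}

Set $d=\gamma/2,$ $\nu=c^2/2$ and $\varepsilon=\nu(d/2)^k/(2k),$ and apply Lemma~\ref{reglemma}. We obtain the set $V_0,$ clusters $V_1,\ldots,V_\ell$ of size $m,$ the reduced digraph $D,$ and an oriented graph $F\subseteq G$ with $\delta^0(F)\ge(1/2-2\gamma)n.$ The number $\ell$ is bounded in terms of $k.$ From now on all neighborhoods, blocks and chains are taken in $F.$

A block $X\subseteq V-V_0$ is {\it good} if $|\Gamma^+(X)-V_0|\ge 2^{-k-2}n.$ Every vertex is dense to $V-V_0,$ so Lemma~\ref{book} with $B=V-V_0$ gives the following.

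\begin{observation}\label{manygood}
Every set of at least $\sigma n$ vertices of $V-V_0$ contains at least $cn^k$ good blocks. In particular this holds for $\Gamma^+(X)-V_0$ whenever $X$ is good.
\end{observation}

The {\it type} of a block in $V-V_0$ is the sequence of the clusters of its vertices. These $k$ clusters are distinct. Let $\mathcal T$ be the set of the types of the good blocks. For $T,T'\in\mathcal T$ we write $T\to T'$ if $D$ has a $k$-walk with at least $2k$ terms that begins with $T$ and ends with $T'.$ Two $k$-walks glued along $k$ terms form a $k$-walk, so this relation is transitive.

\begin{lemma}\label{start}
There are a family $\mathcal A\subseteq\mathcal T,$ a good block $Y$ and a type $(U_1,\ldots,U_k)\in\mathcal A$ such that
\begin{itemize}
\item[(1)] $T\to T'$ for all $T,T'\in\mathcal A$;
\item[(2)] if $T\in\mathcal A,$ $T'\in\mathcal T$ and $T\to T',$ then $T'\in\mathcal A$;
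\item[(3)] the type of $Y$ belongs to $\mathcal A,$ and $|\Gamma^-(Y)\cap U_i|\ge c^2m$ for every $1\le i\le k.$
\end{itemize}
\end{lemma}

\begin{proof}
For $T\in\mathcal T$ let $\mathcal R(T)=\{T'\in\mathcal T: T\to T'\}.$ By Observation~\ref{manygood} neither $\mathcal T$ nor any $\mathcal R(T)$ is empty. Choose $T_0$ so that $|\mathcal R(T_0)|$ is as small as possible, and let $\mathcal A=\mathcal R(T_0).$ If $T\in\mathcal A,$ then $\mathcal R(T)\subseteq\mathcal A$ by transitivity, and so $\mathcal R(T)=\mathcal A$ by minimality. This proves (1) and (2).

Fix a good block $X_0$ of type $T_0.$ Applying Observation~\ref{manygood} twice, we find at least $c^2n^{2k}$ pairs $(X,Y)$ of good blocks with $X\subseteq\Gamma^+(X_0)$ and $Y\subseteq\Gamma^+(X).$ The types of all these blocks belong to $\mathcal A.$ Some $Y$ occurs with at least $c^2n^k$ blocks $X.$ There are at most $\ell^k$ types and $\ell m\le n,$ so at least $c^2m^k$ of these blocks $X$ have the same type $(U_1,\ldots,U_k).$ They all lie in $\Gamma^-(Y),$ hence $\prod_{i}|\Gamma^-(Y)\cap U_i|\ge c^2m^k.$ Every factor is at most $m,$ and (3) follows.
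\end{proof}

Next we set aside three disjoint subsets of $V-V_0-Y.$

\begin{itemize}
\item The set $Q$ consists of $\lceil\nu m\rceil$ vertices from every cluster. In $U_1,\ldots,U_k$ we take these vertices from $\Gamma^-(Y).$ Note that $|Q|\le c^2n.$

\item The set $S_0$ consists of $\lceil\sigma n\rceil$ vertices of $\Gamma^+(Y)-V_0-Q.$ It exists because $Y$ is good.

\item The set $P_2$ is a uniformly random set of $\lfloor\eta^5n\rfloor$ vertices outside $V_0\cup Y\cup Q\cup S_0.$
\end{itemize}

We have $|V_0\cup Y\cup Q\cup S_0|\le\eta^3n,$ so every vertex has at least $(1/2-2\eta^3)n$ out-neighbors and at least as many in-neighbors outside this union. By Hoeffding's inequality for sampling without replacement~\cite{Ho} we can fix $P_2$ so that
\begin{equation}\label{smallpool}
\deg^+(v,P_2),\ \deg^-(v,P_2)\ge\left(\frac12-\frac{\eta^2}{2}\right)|P_2|\qquad\hbox{for every } v\in V.
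\end{equation}
Finally let $R=V_0\cup Q\cup P_2$ and $P_1=V-R.$ Then $|R|\le 2\eta^5n,$ and $Y\cup S_0\subseteq P_1.$

\subsection{Building the chain}

We begin with the chain that consists of the single block $Y,$ with front $S_0,$ and extend it as follows.

\begin{itemize}
\item[\textbf{Step 1}] For every $v\in R$ in turn, add a gate for $v$ by Lemma~\ref{gate}. The pool is the currently vacant part of $P_1.$

\item[\textbf{Step 2}] As long as the vacant part $Z$ of $P_1$ has at least $\eta^{10}n$ vertices, apply Lemma~\ref{run} to $Z.$ The pool is the currently vacant part of $P_2.$

\item[\textbf{Step 3}] For every $v\in P_1$ that is vacant at the end of Step 2, add a gate for $v$ by Lemma~\ref{gate}. The pool is again the currently vacant part of $P_2.$
\end{itemize}

\begin{lemma}\label{algorithm}
These steps can be carried out. The resulting chain $\mathcal C$ and its front $S$ lie in $P_1\cup P_2,$ and every vertex outside $\mathcal C$ has its own gate in $\mathcal C.$
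\end{lemma}

\begin{proof}
By Lemmas~\ref{gate} and~\ref{run}, all blocks and fronts lie in $P_1$ during Step 1, and in $P_1\cup P_2$ afterwards. Every vertex that is vacant at the end receives a gate in Step 1 or in Step 3, and different vertices receive gates made of different blocks. It remains to check that the sets we use as pools are indeed pools.

During Step 1 the chain has at most $k+|R|k\eta^{-2}\le k+\eta^2n/50$ vertices. Hence the vacant part of $P_1$ misses at most $\eta^2n/10$ vertices of $V.$ As $2\gamma+\eta^2/10\le\eta^2,$ it is a pool.

Every application of Lemma~\ref{run} covers at least $k\eta^{-10}$ vertices, so Step 2 consists of at most $\eta^{10}n/k$ applications. Each of them uses at most $k\eta^{-2}$ vertices of $P_2,$ which gives at most $\eta^8n$ vertices in total. Step 3 uses at most $\eta^{10}n\cdot k\eta^{-2}=\eta^7n/100$ vertices. Thus fewer than $\eta^2|P_2|/2$ vertices of $P_2$ are ever covered. By (\ref{smallpool}) the vacant part of $P_2$ satisfies the degree condition of a pool, and it has more than $\eta^6n$ vertices.
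\end{proof}

\subsection{Closing the cycle}

By Observation~\ref{manygood} the front $S$ contains at least $cn^k$ good blocks. If $X$ is one of them, then $\mathcal C$ followed by $X$ is a $k$-path of $F$ that begins with $Y$ and avoids $V_0.$ It projects to a $k$-walk of $D,$ so the type of $X$ belongs to $\mathcal A$ by (2) and (3) of Lemma~\ref{start}. At least $cm^k$ of these blocks have the same type $(U_1',\ldots,U_k')\in\mathcal A,$ and therefore
$$|S\cap U_i'|\ge cm\ge\nu m\qquad\hbox{for every } 1\le i\le k.$$

By (1) of Lemma~\ref{start} there is a $k$-walk $W_1,\ldots,W_t$ in $D,$ with $t\ge 2k,$ that begins with $U_1',\ldots,U_k'$ and ends with $U_1,\ldots,U_k.$ Take a shortest one. The order of $D$ is bounded in terms of $k,$ hence so is $t,$ and $t\le k\varepsilon m$ for large $n.$ Let
$$A_i=S\cap W_i\quad\hbox{for } i\le k,\qquad\qquad A_i=Q\cap W_i\quad\hbox{for } k<i\le t.$$
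These sets are vacant and have at least $\nu m$ vertices each. Lemma~\ref{lift} gives a $k$-path $y_1,\ldots,y_t$ with $y_i\in A_i.$ Its first $k$ vertices lie in $S,$ so they are common out-neighbors of the last block of $\mathcal C.$ By the choice of $Q$ its last $k$ vertices are common in-neighbors of the first block $Y.$ Hence $\mathcal C$ followed by $y_1,\ldots,y_t$ is a $k$-cycle.

Insert every vertex $v$ that is missing from this $k$-cycle between the two blocks of its gate. At most one vertex is inserted between any two consecutive blocks. So the $k$ predecessors of $v$ form a block in $N^-(v),$ and its $k$ successors form a block in $N^+(v).$ The insertions do not decrease the distance between any two old vertices along the cycle. We have obtained a spanning $k$-cycle of $F\subseteq G,$ and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ABKP} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, Y.~Person, Tight Hamilton cycles in random hypergraphs, Random Structures Algorithms 46 (2015), 446--465.

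\bibitem{AS} N.~Alon, A.~Shapira, Testing subgraphs in directed graphs, J. Comput. System Sci. 69 (2004), 354--382.

\bibitem{BH} B.~Bollob\'as, R.~H\"aggkvist, Powers of Hamilton cycles in tournaments, J. Combin. Theory Ser. B 50 (1990), 309--318.

\bibitem{CGMS} M.~Campos, S.~Griffiths, R.~Morris, J.~Sahasrabudhe, An exponential improvement for diagonal Ramsey, arXiv:2303.09521.

\bibitem{DHLMPT} L.~DeBiasio, J.~Han, A.~Lo, T.~Molla, S.~Piga, A.~Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.

\bibitem{D} G.~A.~Dirac, Some theorems on abstract graphs, Proc. London Math. Soc. 2 (1952), 69--81.

\bibitem{DDF} N.~Dragani\'c, F.~Dross, J.~Fox, A.~Gir\~ao, F.~Havet, D.~Kor\'andi, W.~Lochet, D.~Munh\'a Correia, A.~Scott, B.~Sudakov, Powers of paths in tournaments, Combin. Probab. Comput. 30 (2021), 894--898.

\bibitem{DMS} N.~Dragani\'c, D.~Munh\'a Correia, B.~Sudakov, Tight bounds for powers of Hamilton cycles in tournaments, J. Combin. Theory Ser. B 158 (2023), 305--340.

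\bibitem{GNNW} P.~Gupta, N.~Ndiaye, S.~Norin, L.~Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.

\bibitem{Ha} S.~L.~Hakimi, On the degrees of the vertices of a directed graph, J. Franklin Inst. 279 (1965), 290--308.

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KKO} P.~Keevash, D.~K\"uhn, D.~Osthus, An exact minimum degree condition for Hamilton cycles in oriented graphs, J. London Math. Soc. 79 (2009), 144--166.

\bibitem{KeKO} L.~Kelly, D.~K\"uhn, D.~Osthus, A Dirac-type result on Hamilton cycles in oriented graphs, Combin. Probab. Comput. 17 (2008), 689--709.

\bibitem{KSSz} J.~Koml\'os, G.~N.~S\'ark\"ozy, E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, Ann. Comb. 2 (1998), 43--60.

\bibitem{KO} D.~K\"uhn, D.~Osthus, A survey on Hamilton cycles in directed graphs, European J. Combin. 33 (2012), 750--766.

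\bibitem{RRSz} V.~R\"odl, A.~Ruci\'nski, E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, Combin. Probab. Comput. 15 (2006), 229--251.

\bibitem{T} A.~Treglown, A note on some embedding problems for oriented graphs, J. Graph Theory 69 (2012), 330--336.

\end{thebibliography}

\end{document}
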